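\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tp}[1]{\lceil #1\rceil}
\newcommand{\bt}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Diagram groups and their homology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guba and Sapir that every diagram
group has free Abelian integer homology in each dimension. We show that the
$(n+1)$st homology of a Squier complex embeds into a direct sum of $n$th
homology groups of its components. The proof needs neither completion of
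rewriting systems nor collapsing schemes. The same embedding yields the
Guba--Sapir basis of the homology of complete directed $2$-complexes. It also
shows that their rationality theorem for Poincar\'e series holds without
completeness.
\end{abstract}

\tableofcontents

\section{Introduction}

Diagram groups go back to Meakin, Sapir and Kilibarda \cite{Kil}. Their theory
was developed in the memoir \cite{GS97}; for a recent survey see \cite{Gen}.
The best known example is R.\,Thompson's group $F$, whose homology was found
by Brown and Geoghegan \cite{BG}. Every diagram group is the fundamental group
of a component of a cube complex, the Squier complex, and Farley \cite{Far}
proved that these components are aspherical.

In answer to a question of Pride, Guba and Sapir \cite[Theorem 9.9]{GS06}
proved that \emph{$H_n(G;\Z)$ is free Abelian for every diagram group $G$ and
every $n$}. They first treat complete directed $2$-complexes. For these they
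build a collapsing scheme in the sense of Brown \cite{Br}, pass to the smaller
chain complex spanned by the essential cubes, and show by a double induction
that its boundary maps vanish. This gives a basis of the homology
\cite[Theorem 9.7]{GS06}. They then realize an arbitrary diagram group as a
retract of a diagram group of a complete complex.

We prove the general statement directly (Theorem \ref{free}). The cellular
chains of the Squier complex form a differential graded ring $A$. Let $I$ be
the group of $0$-dimensional boundaries. The subcomplex $IA$ is a direct sum
of copies of the chain complexes of the components. In positive degrees so is
$A/IA$, with degrees shifted by one. Since $I$ consists of boundaries, the
inclusion $IA\to A$ is zero in homology. Hence $H_{n+1}$ embeds into a direct
sum of groups $H_n$, and the theorem follows by induction. As in \cite{GS06},
asphericity serves only to identify the homology of a component with that of
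its fundamental group.

The closest earlier work concerns $H_1$. For $n=0$ our exact sequence
(\ref{exact}) is the sequence of Pride \cite{Pr} and Guba--Sapir
\cite[Section 11]{GS97}; see also Kobayashi and Otto \cite{KO}. Steinberg
\cite{St} proved that case without completion, using the projectivity of $I$
as a one-sided module and a computation with $\operatorname{Tor}$. We use the
same property of $I$, in the explicit form given by the Schreier method (see
Lewin \cite{Lew}), and apply it to the whole chain complex. In ring theory $A$
is known as a Shafarevich complex. Golod \cite{Gol} proved the related result
that the homology algebra of such a complex over a free algebra is generated
in degrees $0$ and $1$. None of these results is assumed below.

The proof occupies Section \ref{homology}. In Section \ref{forests} we read off
the basis of essential cubes from the same exact sequence. In Section
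\ref{series} we count ranks in it and remove the completeness hypothesis from
the rationality theorem \cite[Theorem 9.11]{GS06}, which answers one part of
\cite[Problem 9.15]{GS06}. The other results of \cite{GS06}, such as the small
classifying spaces and the universal diagram groups, are not considered here.

\section{The Squier complex}
\label{squier}

A \emph{directed $2$-complex} $\K$ is a directed graph with edge set $\mathbf E$,
together with a set $\mathbf F$ of \emph{$2$-cells}. Each $f\in\mathbf F$ has a
\emph{top} $\tp f$ and a \emph{bottom} $\bt f$, which are non-empty paths with
the same initial vertex and the same terminal vertex. (In \cite{GS06} the cells
also have formal inverses; our $\mathbf F$ is the set of positive cells.) Paths
are always directed, and there is an empty path at each vertex. We assume no
finiteness, and we allow $\tp f=\bt f$. A semigroup presentation is a complex
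with one vertex, its paths being words. The reader may keep this case in mind.

Regard each $2$-cell as an extra edge, parallel to its top and bottom. An
\emph{$n$-cube} is a path in the enlarged graph of the form
\[
c=u_0f_1u_1\cdots f_nu_n,
\]
where $f_i\in\mathbf F$ and the $u_i$ are paths in the original graph. From now
on the word ``path'' refers to the original graph. Replacing $f_i$ by
$\tp{f_i}$ or by $\bt{f_i}$ gives $(n-1)$-cubes $\tp c_i$ and $\bt c_i$. The
\emph{Squier complex} $\Sq(\K)$ has a copy of $[0,1]^n$ for each $n$-cube $c$,
with the faces $x_i=1$ and $x_i=0$ attached to $\tp c_i$ and $\bt c_i$. Thus
its vertices are the paths, and the edge $ufv$ joins $u\tp fv$ to $u\bt fv$.

The \emph{diagram group} with base $w$ is $\D(\K,w)=\pi_1(\Sq(\K),w)$. By
Kilibarda's theorem this standard definition agrees with the one by plane
diagrams (see \cite[Theorem 6.1]{GS97} and \cite[Section 3]{GS06}).

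The next theorem is stated in \cite{Far} for semigroup presentations, so we
recall why it holds in general. We use Gromov's criterion: \emph{a connected
cube complex whose vertex links are flag simplicial complexes is aspherical}.
For a proof that does not assume finite dimension see \cite[Appendix B]{Le}.

\begin{thm}[Farley]
\label{asph}
Every component of $\Sq(\K)$ is aspherical.
\end{thm}

\begin{proof}
A vertex of the link of $w$ is an occurrence in $w$ of the top or the bottom
of a $2$-cell, marked with that cell and that side. A corner of an $n$-cube at
$w$ is the same thing as a set of $n$ marked occurrences no two of which
overlap. This is a condition on pairs, so the link is a flag simplicial complex.
\end{proof}

Two paths are \emph{homotopic} if they lie in the same component of $\Sq(\K)$.
Let $S$ be the set of homotopy classes, which we identify with the components.
Write $[p]$ for the class of $p$, and $[f]$ for the common class of $\tp f$ and
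$\bt f$. Homotopic paths have the same endpoints, and $[p][q]=[pq]$ is a well
defined partial product on $S$. When products index a sum or a basis, we always
include only those whose endpoints match.

Let $A(s)$ be the cellular chain complex of the component $s\in S$, and let
$H_n(s)$ be its $n$th homology group. By Theorem \ref{asph},
\begin{equation}
\label{group}
H_n(\D(\K,w);\Z)\cong H_n([w]).
\end{equation}
The complex $A=\bigoplus_s A(s)$ has the cubes as a basis, and
$\partial c=\sum_i(-1)^{i-1}(\tp c_i-\bt c_i)$. Concatenation of cubes makes
$A$ a graded ring, the product being $0$ when the endpoints do not match. The
formula for $\partial$ says precisely that
\begin{equation}
\label{leibniz}
\partial p=0,\qquad \partial f=\tp f-\bt f,\qquad
\partial(aa')=(\partial a)a'+(-1)^{\deg a}a\,\partial a'
\end{equation}
for paths $p$, $2$-cells $f$ and homogeneous chains $a,a'$.

\section{Homology}
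\label{homology}

Let $R=A_0$ be the ring spanned by the paths, and let $I=\partial A_1$. Then
$I$ is the ideal of $R$ spanned by the differences of homotopic paths, and
$R/I=\Z S$.

\begin{df}
A \emph{right basis} of $I$ is a set $B$ of differences of homotopic paths such
that the products $bv$, where $b\in B$ and $v$ is a path, form a $\Z$-basis of
$I$. For $b=p-q\in B$ we put $[b]=[p]$.
\end{df}

\begin{lm}
\label{schreier}
The ideal $I$ has a right basis.
\end{lm}

\begin{proof}
Well-order the edges. Order the paths starting at each vertex first by length
and then lexicographically; this is a well-ordering. Call a path \emph{minimal}
if it is the least in its homotopy class. Let $Y$ be the set of non-minimal
paths whose proper prefixes are all minimal, and for $y\in Y$ let $\hat y$ be
the minimal path in $[y]$. For every path $v$ following $y$ we have
$\hat yv<yv$. Hence the non-minimal paths are exactly the products $yv$ with
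$y\in Y$, and this factorization is unique.

In the basis of $R$ formed by the paths, replace each $yv$ by $(y-\hat y)v$.
This change is unitriangular for a well-ordering, so we again get a basis of
$R$. The new elements lie in $I$. The remaining ones are the minimal paths,
which map bijectively onto the basis $S$ of $R/I$. Therefore the new elements
form a basis of $I$, and we can take $B=\{y-\hat y\mid y\in Y\}$.
\end{proof}

\begin{thm}
\label{sequence}
Let $B$ be a right basis of $I$. For all $s\in S$ and $n\ge0$ there is an exact
sequence
\begin{equation}
\label{exact}
0\longrightarrow H_{n+1}(s)\longrightarrow
\bigoplus_{r[f]t=s}H_n(t)\stackrel{\delta}{\longrightarrow}
\bigoplus_{[b]t=s}H_n(t)\longrightarrow0,
\end{equation}
where $r,t\in S$, $f\in\mathbf F$ and $b\in B$.
\end{thm}

\begin{proof}
Cut each cube just before its first $2$-cell, or at its end if it has none.
This writes it uniquely as $pc$, where $p$ is a path and $c$ either is empty or
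begins with a $2$-cell. Summing over such $c$, we get
\[
A=\bigoplus_cRc,\qquad IA=\bigoplus_cIc,\qquad A/IA=\bigoplus_c(R/I)c.
\]

The group $IA$ therefore has the basis $\{bvc\}$. In other words, its basis
consists of the products $ba$, where $b\in B$ and $a$ is an arbitrary cube.
By (\ref{leibniz}), $\partial(ba)=b\,\partial a$. So $IA$ is a subcomplex, and
\begin{equation}
\label{sub}
IA=\bigoplus_{b,\,t}bA(t),
\end{equation}
where $bA(t)$ is a copy of the complex $A(t)$.

The group $A/IA$ has a basis consisting of the classes $r\in S$ and the
products $rfa$, where $r\in S$, $f\in\mathbf F$ and $a$ is an arbitrary cube.
For a path $u$ we have
\begin{equation}
\label{first}
\partial(ufa)=u(\partial f)a-uf\,\partial a,
\end{equation}
and the first term on the right lies in $IA$. So, as a complex,
\begin{equation}
\label{quot}
A/IA=\Z S\oplus\bigoplus_{r,\,f,\,t}rfA(t).
\end{equation}
Here $\Z S$ lies in degree $0$, and $rfA(t)$ is a copy of $A(t)$ with the
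degrees raised by one and the sign of $\partial$ reversed.

The inclusion $IA\to A$ is zero in homology. Indeed, each $b\in B$ equals
$\partial\beta$ for some $\beta\in A_1$, and then $bz=\partial(\beta z)$ for
every cycle $z\in A(t)$. By (\ref{sub}), such products $bz$ span the cycles
of $IA$.

Thus the long exact sequence of the pair $(A,IA)$ breaks into the sequences
\[
0\longrightarrow H_{n+1}(A)\longrightarrow H_{n+1}(A/IA)
\stackrel{\delta}{\longrightarrow}H_n(IA)\longrightarrow0.
\]
All the complexes and maps here are direct sums over the components of
$\Sq(\K)$. By (\ref{sub}) and (\ref{quot}), the summand of the component $s$
is (\ref{exact}).
\end{proof}

\begin{thm}[Guba--Sapir]
\label{free}
If $G$ is a diagram group, then $H_n(G;\Z)$ is free Abelian for every $n\ge0$.
\end{thm}

\begin{proof}
By (\ref{group}) it suffices to show that all the groups $H_n(s)$ are free
Abelian. We have $H_0(s)=\Z$. Suppose that $H_n(t)$ is free Abelian for every
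$t\in S$. By Lemma \ref{schreier} and Theorem \ref{sequence}, $H_{n+1}(s)$
embeds into a free Abelian group, so it is free Abelian too.
\end{proof}

\section{Complete complexes}
\label{forests}

We now recover the explicit form of the theorem. A \emph{reduction} replaces a
path $u\tp fv$ by $u\bt fv$, where $\tp f\ne\bt f$. A path that admits no
reduction is \emph{irreducible}. The complex $\K$ is \emph{complete} if
reduction is terminating and confluent. In that case each homotopy class
contains exactly one irreducible path.

Fix a set $N$ of representatives of the homotopy classes, and write $\bar p$
for the representative of $[p]$. If $\K$ is complete, take for $N$ the set of
irreducible paths. The following notions come from \cite{GS06}.

\begin{df}
A \emph{left forest} is a set $T$ of pairs $(u,f)$, with $u\in N$ and
$f\in\mathbf F$, such that the edges $ufv$, for $(u,f)\in T$ and all paths $v$,
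form a spanning tree in every component of $\Sq(\K)$. A cube
$u_0f_1u_1\cdots f_nu_n$ is \emph{essential} if all the $u_i$ belong to $N$ and
none of the pairs $(u_{i-1},f_i)$ belongs to $T$.
\end{df}

For the reader's convenience we include the construction of
\cite[Lemma 6.3]{GS06}.

\begin{lm}
\label{exists}
A complete directed $2$-complex has a left forest.
\end{lm}

\begin{proof}
Every reducible path $y$ whose proper prefixes are irreducible can be written
as $u\tp f$ with $u\in N$ and $\tp f\ne\bt f$. Choose one such pair $(u,f)$ for
each $y$, and let $T$ be the set of chosen pairs. Direct the edges $ufv$,
$(u,f)\in T$, from top to bottom. Exactly one of them leaves each reducible
path, and none leaves an irreducible path. Following these edges from any
vertex, we arrive at the unique irreducible path of its component. So they form
a spanning tree in each component.
\end{proof}

For a cube $c=u_0f_1u_1\cdots f_nu_n$ put
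$\bar c=\bar u_0f_1\bar u_1\cdots f_n\bar u_n$. Let $\phi(c)=\bar c$ if $\bar c$
is essential, and $\phi(c)=0$ otherwise.

\begin{thm}[Guba--Sapir]
\label{basis}
Let $T$ be a left forest of $\K$; one exists whenever $\K$ is complete. Then
$\phi$ induces an isomorphism of $H_n(\D(\K,w);\Z)$ onto the free Abelian group
on the essential $n$-cubes of the component $[w]$.
\end{thm}

\begin{proof}
The boundaries of the edges of a spanning forest form a basis of
$\partial A_1=I$. Since $\partial(ufv)=u(\partial f)v$, the set
$B=\{u\,\partial f\mid(u,f)\in T\}$ is a right basis of $I$. Apply Theorem
\ref{sequence} with this $B$, and index the middle term of (\ref{exact}) by
triples $(u,f,t)$ with $u\in N$.

Let $(u,f)\in T$ and $b=u\,\partial f$. For a cycle $z\in A(t)$, formula
(\ref{first}) gives $\partial(ufz)=bz$. So the connecting map $\delta$ takes
the summand $(u,f,t)$ identically onto the summand $(b,t)$. Thus $\delta$ maps
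the sum of the summands with $(u,f)\in T$ isomorphically onto the last term of
(\ref{exact}). Its kernel is therefore a complement to that sum, and projecting
onto the other summands gives an isomorphism
\[
H_{n+1}(s)\ \cong\bigoplus_{\substack{[u][f]t=s\\ u\in N,\ (u,f)\notin T}}H_n(t).
\]
On chains, this map sends a cube $pfa$ with first $2$-cell $f$ to $a$, placed in
the summand with $u=\bar p$, or to $0$ if $(\bar p,f)\in T$.

The essential $(n+1)$-cubes of $s$ are the products $ufa$, where $(u,f,t)$
indexes one of these summands and $a$ is an essential $n$-cube of $t$.
Moreover, $\phi(pfa)=\bar pf\phi(a)$ if $(\bar p,f)\notin T$, and $\phi(pfa)=0$
otherwise. For $n=0$ each component has just one essential cube, its
representative in $N$. The theorem now follows by induction on $n$ and
(\ref{group}).
\end{proof}

\begin{rk}
The basis is represented by explicit cycles. For $u\in N$ and $(u,f)\notin T$,
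let $z(u,f)$ be the $1$-cycle obtained by closing up the edge $uf$ inside the
forest. If $c=u_0f_1u_1\cdots f_nu_n$ is essential, then
$z(u_0,f_1)\cdots z(u_{n-1},f_n)u_n$ is a cycle by (\ref{leibniz}). The
recursion for $\phi$ shows that $\phi$ takes this cycle to $c$.
\end{rk}

\section{Poincar\'e series}
\label{series}

Suppose that $\mathbf E$, $\mathbf F$ and $S$ are finite. In the terminology of
\cite{GS06}, $\K$ is finite and almost $2$-path connected. We do not assume
that $\K$ is complete or has a left forest. The ring $\Z S$ now has an identity
element $1$, the sum of the classes of the empty paths. Put
\[
\sigma=\sum_{s\in S}s,\qquad
\lambda=\sigma\Bigl(1-\sum_{e\in\mathbf E}[e]+\sum_{f\in\mathbf F}[f]\Bigr)-1.
\]

\begin{thm}
\label{rational}
Under these assumptions, the rank of $H_n(\D(\K,w);\Z)$ is the coefficient of
$[w]$ in $\lambda^n\sigma$. In particular, every diagram group $G$ of $\K$ has
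a rational Poincar\'e series $\sum_n\rank H_n(G;\Z)\,X^n$.
\end{thm}

\begin{proof}
Take the right basis $B$ from the proof of Lemma \ref{schreier}. The products
$ue$, with $u$ minimal and $e\in\mathbf E$, are exactly the elements of $Y$
together with the non-empty minimal paths. Hence $B$ is finite and
\[
\sum_{b\in B}[b]=\sigma\sum_{e\in\mathbf E}[e]-(\sigma-1).
\]
By (\ref{exact}) and induction, all the groups $H_n(s)$ have finite rank. Let
$h_n=\sum_s\rank H_n(s)\cdot s\in\Z S$. Then $h_0=\sigma$, and counting ranks
in (\ref{exact}) gives
\[
h_{n+1}=\Bigl(\sigma\sum_{f\in\mathbf F}[f]-\sum_{b\in B}[b]\Bigr)h_n
=\lambda h_n.
\]
So $h_n=\lambda^n\sigma$. If $L$ is the matrix of left multiplication by
$\lambda$ in the finite basis $S$, then $\sum_nh_nX^n=(1-XL)^{-1}\sigma$. The
coordinates of this vector are rational functions of $X$ by Cramer's rule.
\end{proof}

\begin{ex}
a) For $\K=\langle x\mid x^2=x\rangle$ we have $\sigma=1+x$ and $\lambda=x$, so
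$\lambda^n\sigma=2x$ for $n\ge1$. Here $\D(\K,x)$ is Thompson's group $F$, and
we recover the result $H_n(F;\Z)\cong\Z^2$ of \cite{BG}.

b) For $\K=\langle x\mid x^2=x,\ x=x\rangle$ we have $\sigma=1+x$ and
$\lambda=3x$. So $H_n(\D(\K,x);\Z)$ has rank $2\cdot3^n$ for $n\ge1$, in
agreement with \cite[Example 9.10]{GS06}.

c) The complex $\K=\langle x,y\mid xy=x,\ yx=y\rangle$ is not complete. The
class of a non-empty word is determined by its first letter, so $\sigma=1+x+y$
and $\lambda=x+y$. Hence $\lambda^n\sigma=3\cdot2^{n-1}(x+y)$ for $n\ge1$, and
$\D(\K,x)$ has Poincar\'e series $(1+X)/(1-2X)$.
\end{ex}

\end{document}
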